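\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newcommand{\reptitle}{}
\theoremstyle{plain}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\pmtn}{\mathrm{pmtn}}
\newcommand{\LSS}{\textsc{List Subset Sum}}
\newcommand{\LILP}{\textsc{List ILP}}
\newcommand{\prob}[3]{\begin{center}\begin{tabularx}{\textwidth}{lX}
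\multicolumn{2}{l}{#1}\\ \textbf{Input:}&#2\\ \textbf{Find:}&#3\end{tabularx}\end{center}}

\title{Complexity of Total Tardiness and Preemptive Scheduling\\ with Few Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizing total tardiness on one machine ($1||\sum T_j$) is a basic \NP-hard scheduling problem. When an instance $I$ has only $k$ distinct processing times, Lawler's dynamic program from 1977 solves it in time $|I|^{\Oh(k)}$. It has been open whether $k$ can be removed from the exponent.

We show that $1||\sum T_j$ is \Wone-hard parameterized by $k$, and that the Exponential Time Hypothesis excludes time $f(k)|I|^{o(k)}$. This answers one of the three parts of an open problem of Mnich and van Bevern on preemptive scheduling, namely the one about $P|\pmtn|\sum T_j$. We settle the other two as well: $P|r_j,\pmtn|\sum C_j$ is \NP-hard with two machines and three processing times, whereas $P|\pmtn|\sum U_j$ is fixed-parameter tractable parameterized by $k$.

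The same method gives a tight lower bound for the weighted number of tardy jobs ($1||\sum w_jU_j$) with $k$ processing times or $k$ weights. This removes the factor $\log k$ lost in the bound of Heeger and Hermelin.
\end{abstract}

\section{Introduction}

In the total tardiness problem $1||\sum T_j$, we have $n$ jobs with processing times and due dates, and we must order them on one machine so that the total time by which they miss their due dates is minimized. Lawler~\cite{Lawler77} gave a pseudopolynomial algorithm, and Du and Leung~\cite{DuLeung} proved the problem \NP-hard. Say the jobs have only $k$ distinct processing times, while their due dates are arbitrary. For constant $k$, Lawler's algorithm can then be run in polynomial time, as described by Arancibia-Castillo and Soto~\cite{ACS}, but the degree of the polynomial grows with $k$.

The effect of having few processing times is by now well understood for several other objectives. Makespan minimization on identical machines is polynomial for constant $k$ even in the high-multiplicity encoding~\cite{GR}, and Koana and Kumabe~\cite{KK} recently made the degree independent of $k$. Kouteck\'y and Zink~\cite{KZ} showed that this is unlikely to be possible once the machines have speeds, and Heeger and Hermelin~\cite{HH} showed the same for the weighted number of tardy jobs on one machine. For total tardiness the question remained:
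\begin{quote}
\emph{Must the exponent of an algorithm for total tardiness grow with the number of distinct processing times?}
\end{quote}
Hermelin et al.~\cite{HKPS} name total tardiness as a target for parameterized analysis, and Mnich and van Bevern~\cite{MvB} raise the question for its weighted and its preemptive multi-machine generalizations. We show that the exponent must grow, and that Lawler's is optimal up to a constant factor.

\begin{theorem}\label{thm:tardiness}
$1||\sum T_j$ is \Wone-hard parameterized by the number $k$ of distinct processing times. Unless the ETH fails, it cannot be solved in time $f(k)|I|^{o(k)}$ for any function $f$. Both statements also hold for $P|\pmtn|\sum T_j$.
\end{theorem}

Here $|I|$ is the encoding length of the instance and ETH is the Exponential Time Hypothesis. A problem is \emph{fixed-parameter tractable} (\FPT) if it can be solved in time $f(k)|I|^{\Oh(1)}$ for a computable $f$, and it is in \XP{} if time $|I|^{f(k)}$ suffices. \Wone-hardness is the standard evidence against an \FPT{} algorithm; see~\cite{Cygan}.

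Our reduction builds on the idea of Kouteck\'y and Zink~\cite{KZ}. They remove the numbers of a hard instance from the job sizes and store them in the capacities of many machines. A number is then read out as the count of jobs of type $\alpha^1$ among a fixed number of jobs of two almost equally long types $\alpha^0$ and $\alpha^1$. The instance is tight and the sizes of different pairs of types are strictly ordered, so an induction forces each pair onto its intended machines.

We store the numbers in due dates, and time slots on one machine take the role of the machines. This raises two difficulties. First, due dates are soft, so a slot has no capacity. We create capacities with long runs of short blocker jobs, after which the induction of~\cite{KZ} applies. Second, jobs which do not fit into their slot must still be processed, and their tardiness is a convex function of the counts. We cancel it with pairs of short jobs whose cost is a \emph{concave} function of their starting time.

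\paragraph{Preemptive Scheduling.}
Open Problem~9 of Mnich and van Bevern~\cite{MvB} asks whether the three problems
\[
P|\pmtn|\textstyle\sum T_j,\qquad P|r_j,\pmtn|\sum C_j,\qquad P|\pmtn|\sum U_j
\]
are \FPT{} parameterized by $k$; Heeger and Hermelin~\cite{HH} also point to them as open. All three are \NP-hard in general~\cite{DuLeung,DLY,Lawler83} and polynomial for $k=1$ (see~\cite{MvB}). Theorem~\ref{thm:tardiness} deals with the first. For the second, storing the numbers in release dates gives hardness for constant $k$.

\begin{theorem}\label{thm:flow}
$P2|r_j,\pmtn|\sum C_j$ is \NP-hard already with three distinct processing times.
\end{theorem}

The third problem is convex in the numbers of on-time jobs of each length, and the answer is positive.

\begin{theorem}\label{thm:fpt}
$P|\pmtn|\sum U_j$ is \FPT{} parameterized by $k$.
\end{theorem}

\paragraph{Other Objectives.}
The problem $1||\sum w_jU_j$ can be solved with $\Oh(n^{k+1})$ operations when $k$ is the number of distinct processing times or of distinct weights~\cite{HKPS}. Heeger and Hermelin~\cite{HH} proved \Wone-hardness for both parameters and excluded time $n^{o(k/\log k)}$ under the ETH. We close the gap.

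\begin{theorem}\label{thm:weighted}
Unless the ETH fails, $1||\sum w_jU_j$ cannot be solved in time $f(k)|I|^{o(k)}$, where $k$ is (a) the number of distinct processing times, or (b) the number of distinct weights.
\end{theorem}

A loss of $\log k$ is typical for reductions which compare $k$ pieces of an assignment along the edges of a sparse graph~\cite{Marx}. Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW} recently avoided it for \textsc{Bin Packing} with $k$ bins, but their instances have many distinct item sizes. We avoid it algebraically, by checking that a matrix given by rows equals a matrix given by columns with only $\Oh(k)$ further variables (Lemma~\ref{lem:eth}). Table~\ref{tab:overview} summarizes our results.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & previously & here\\ \hline
$1||\sum T_j$ & \XP & \Wone-hard, no $|I|^{o(k)}$ (Thm.~\ref{thm:tardiness})\\
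$P|\pmtn|\sum T_j$ & polynomial for $k=1$ & \Wone-hard (Thm.~\ref{thm:tardiness})\\
$P|r_j,\pmtn|\sum C_j$ & polynomial for $k=1$ & \NP-hard for $k=3$ (Thm.~\ref{thm:flow})\\
$P|\pmtn|\sum U_j$ & polynomial for $k=1$ & \FPT{} (Thm.~\ref{thm:fpt})\\
$1||\sum w_jU_j$ & \XP, \Wone-hard, no $n^{o(k/\log k)}$ & no $|I|^{o(k)}$ (Thm.~\ref{thm:weighted})
\end{tabular}
\caption{Complexity with $k$ distinct processing times. The running time lower bounds assume the ETH.}
\label{tab:overview}
\end{table}

\section{Preliminaries}

For integers $a,b$ we write $[a..b]=\{a,\dots,b\}$ and $[b]=[1..b]$. We let $x^+=\max\{x,0\}$, and $\ind{\cdot}$ is $1$ if its argument is true and $0$ otherwise. Jobs are listed one by one, and numbers are encoded in binary unless stated otherwise. We also call the processing time of a job its \emph{length}.

\prob{\textsc{Total Tardiness} ($1||\sum T_j$)}
{$n$ jobs with integer processing times $p_j>0$ and due dates $d_j\ge0$.}
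{An order of the jobs minimizing $\sum_j (C_j-d_j)^+$, where $C_j$ is the total length of job $j$ and all jobs before it.}

A job is \emph{tardy} if $C_j>d_j$, \emph{on time} otherwise, and \emph{early} if $C_j<d_j$. The objective $\sum U_j$ counts the tardy jobs, and $\sum w_jU_j$ adds up their weights. The symbols $P$ and $P2$ stand for $m$ and two identical machines. With $r_j$, a job cannot start before its release date $r_j$, and its \emph{flow time} is $C_j-r_j$. With $\pmtn$, a job may be interrupted and resumed on any machine, but it never runs on two machines at once. Hardness statements refer to the decision versions.

Our parameterized reductions start from the following problem.

\prob{\LSS}
{An integer $N\ge1$ in unary, lists $S_1,\dots,S_h\subseteq[0..N]$, integers $q_1,\dots,q_h\ge0$, and an integer $Q$ with $0\le Q\le N\sum_i q_i$.}
{Values $x_i\in S_i$ with $\sum_{i=1}^h q_ix_i=Q$.}

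In \LILP, the single equation is replaced by a system of linear equations with arbitrary integer coefficients.

We use the ETH in the following form, which follows from the sparsification lemma~\cite{IPZ} and the usual reduction of occurrences~\cite{Tovey}. Call a CNF formula \emph{sparse} if every clause has at most three literals and every variable occurs at most three times. If the ETH holds, then there is a $\zeta>0$ such that satisfiability of sparse formulas with $\nu$ variables cannot be decided in time $\Oh(2^{\zeta\nu})$.

\section{Algorithms}

\subsection{Total Tardiness}

We recall the upper bound matched by Theorem~\ref{thm:tardiness}. A state of Lawler's dynamic program consists of one of $\Oh(n^3)$ sets of jobs and a starting time, and it is evaluated from $\Oh(n)$ other states. Every starting time that arises is the total length of a set of jobs, so there are at most $(n+1)^k$ of them.

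\begin{proposition}[\cite{Lawler77}; see also~\cite{ACS}]
$1||\sum T_j$ can be solved in time $(n+1)^k|I|^{\Oh(1)}$.
\end{proposition}

\subsection{Number of Tardy Jobs with Preemption}

Let $a_j(t)=(p_j-(d_j-t)^+)^+$. This is how much of job $j$ must be done by time $t$ if $j$ is to be on time. The following criterion is a standard consequence of Horn's flow model~\cite{Horn}.

\begin{lemma}\label{lem:horn}
A set $X$ of jobs can be scheduled preemptively on $m$ machines with no tardy job if and only if $\sum_{j\in X}a_j(t)\le mt$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, cut the time axis into intervals at the due dates. Horn's network has an arc of capacity $p_j$ from the source to each job $j\in X$, an arc of capacity $|Y|$ from $j$ to each interval $Y\subseteq[0,d_j]$, and an arc of capacity $m|Y|$ from $Y$ to the sink. A schedule exists if and only if there is a flow of value $\sum_{j\in X}p_j$~\cite{Horn}. Consider a cut, and let $t$ be the total length of the intervals on its source side. Its capacity is at least
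\[
mt+\sum_{j\in X}\min\{p_j,(d_j-t)^+\}=mt+\sum_{j\in X}\bigl(p_j-a_j(t)\bigr)\ge\sum_{j\in X}p_j .\qedhere
\]
\end{proof}

We now use a mixed integer program in which only the counts are required to be integral. This device is known from~\cite{BFNST,HKPS}.

\begin{restated}{thm:fpt}
$P|\pmtn|\sum U_j$ is \FPT{} parameterized by $k$.
\end{restated}
\begin{proof}
Tardy jobs can be processed last, so we seek a largest set $X$ satisfying Lemma~\ref{lem:horn}. The function $a_j$ is piecewise linear with breakpoints $d_j-p_j$ and $d_j$, and is constant after $d_j$. Hence it suffices to check the set $\mathcal T$ consisting of $0$ and all nonnegative breakpoints. Let $X_1,\dots,X_k$ be the classes of jobs of equal length. Maximize $\sum_i x_i$ over $x\in\Z^k$ and real $z\in[0,1]^n$ subject to
\[
\sum_{j\in X_i}z_j=x_i\quad(i\in[k]),\qquad\quad \sum_{j}a_j(t)z_j\le mt\quad(t\in\mathcal T).
\]
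This program has $k$ integer variables, so Lenstra's algorithm~\cite{Lenstra} solves it in time $f(k)|I|^{\Oh(1)}$. Every feasible set gives a solution. Conversely, within one class $a_j(t)$ is nonincreasing in $d_j$, for every $t$. So given a solution, we may replace $z$ by the indicator vector of the $x_i$ jobs with the latest due dates in each $X_i$. No left-hand side increases, and we obtain a feasible set of $\sum_i x_i$ jobs.
\end{proof}

\section{Hardness}

\subsection{Reducing \textsc{Clique} and \textsc{3-Sat} to \LSS}\label{sec:lss}

\begin{lemma}\label{lem:aggregate}
\LILP{} reduces in polynomial time to \LSS{} with the same $h$ and $N$.
\end{lemma}
\begin{proof}
Choose an integer $\Gamma$ exceeding the absolute value of the residual of every equation at every $x\in[0..N]^h$. Multiply the $\ell$-th equation by $\Gamma^\ell$ and add up all equations. If the sum were satisfied but some equation were not, then the first nonzero residual would be divisible by $\Gamma$, which is impossible. Next, substitute $N-x_i$ for each $x_i$ with a negative coefficient. If the right-hand side is now out of range, output a no-instance.
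\end{proof}

\begin{lemma}\label{lem:clique}
\LILP{} is \Wone-hard parameterized by $h$.
\end{lemma}
\begin{proof}
We reduce from finding a clique of size $\kappa$ in a simple graph on $[0..\nu-1]$. Take variables $x_1,\dots,x_\kappa$ with list $[0..\nu-1]$. For $i<j$, take a variable $x_{ij}$ with list $\{\nu u+v: u,v\text{ adjacent}\}$ and the equation $x_{ij}=\nu x_i+x_j$. The solutions are exactly the ordered cliques.
\end{proof}

The tight bound needs a reduction with linearly many variables. The next one was inspired by the use of Fourier transforms and pointwise scalings to transpose a matrix, as in Harvey and van der Hoeven~\cite{HvdH}. Below, $\Oh_\kappa$ hides dependence on $\kappa$.

\begin{lemma}\label{lem:eth}
Fix $\kappa\ge1$. A sparse formula with $\nu$ variables can be transformed into an equivalent instance of \LILP{} with $h=3\kappa$ and $N\le2^{36\nu/\kappa+\Oh_\kappa(1)}$, in time $\Oh_\kappa((N\nu)^{\Oh(1)})$.
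\end{lemma}
\begin{proof}
Split the variables into groups $V_0,\dots,V_{\kappa-1}$ of size at most $\lceil\nu/\kappa\rceil$. The \emph{signature} of a clause is the set of groups it meets, so there are at most $\kappa^3$ signatures. Distribute the clauses of each signature as evenly as possible among groups $F_0,\dots,F_{\kappa-1}$. Let $X_{ij}$ be the set of variables of $V_i$ which occur in $F_j$. At most $3\lceil\nu/\kappa\rceil$ clauses meet $V_i$, and at most $3\lceil\nu/\kappa\rceil/\kappa+\kappa^3$ of them lie in $F_j$. Hence
\[
|X_{ij}|\le b:=\bigl\lceil 9\lceil\nu/\kappa\rceil/\kappa\bigr\rceil+3\kappa^3 .
\]
We read an assignment to $X_{ij}$ as an integer in $[0..2^b-1]$. Put $B=\kappa^\kappa2^b$, $D=B^{2\kappa-1}$ and $N=D^2$. For $u\in[0..D-1]$, let $u_0,\dots,u_{2\kappa-2}$ be its digits in base $B$. We introduce three kinds of variables.
\begin{itemize}
\item For $i\in[0..\kappa-1]$, the list of $a_i$ consists of the numbers $\sum_j\mu_{ij}B^{i+j}$, where the $\mu_{ij}$ are the restrictions to the sets $X_{ij}$ of one assignment to $V_i$.
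\item For $j\in[0..\kappa-1]$, the list of $a'_j$ consists of the numbers $\sum_i\mu'_{ij}B^{i+j}$, where the $\mu'_{ij}$ are assignments to the disjoint sets $X_{ij}$ which together satisfy $F_j$.
\item For $r\in[\kappa]$, the list of $e_r$ consists of the numbers $u+Dv$ with $u,v\in[0..D-1]$ such that $r^{\kappa-1}u_d=r^dv_d$ for all $d\in[0..2\kappa-2]$.
\end{itemize}
The equations are
\begin{equation}\label{eq:transpose}
e_r=\sum_i r^ia_i+D\sum_j r^{\kappa-1-j}a'_j\qquad(r\in[\kappa]).
\end{equation}
The bound on $N$ holds since $(4\kappa-2)b\le36\nu/\kappa+\Oh_\kappa(1)$, and the lists can be computed by enumeration.

A choice of all $a_i$ and $a'_j$ describes two matrices $\mu$ and $\mu'$, and the formula is satisfiable if and only if some choice has $\mu=\mu'$. Fix a choice, and let $u$ and $v$ be the two sums in~\eqref{eq:transpose}. By the choice of $B$ there are no carries, so $u,v<D$ and
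\[
u_d=\sum_{i+j=d}r^i\mu_{ij},\qquad r^dv_d=r^d\sum_{i+j=d}r^{\kappa-1-j}\mu'_{ij}=r^{\kappa-1}\sum_{i+j=d}r^i\mu'_{ij}.
\]
Thus $u+Dv$ is in the list of $e_r$ if and only if $r$ is a root of each of the polynomials $\sum_{i+j=d}(\mu_{ij}-\mu'_{ij})X^i$. These have degree less than $\kappa$. So they vanish at all $r\in[\kappa]$ if and only if $\mu=\mu'$.
\end{proof}

\begin{corollary}\label{cor:source}
Suppose that \LSS{} reduces in polynomial time to a problem with parameter $k=\Oh(h)$. Then that problem is \Wone-hard and, under the ETH, cannot be solved in time $f(k)|I|^{o(k)}$.
\end{corollary}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:aggregate} and~\ref{lem:clique}. For the second, compose the reduction with Lemmas~\ref{lem:aggregate} and~\ref{lem:eth}. A sparse formula becomes an instance with $k=\Oh(\kappa)$ in time $\Oh_\kappa(2^{C\nu/\kappa})$, where $C$ does not depend on $\kappa$. The assumed algorithm would then decide the formula in time $\Oh_\kappa(2^{C\nu(1+o(\kappa))/\kappa})$, which is $\Oh(2^{\zeta\nu})$ for a sufficiently large constant $\kappa$.
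\end{proof}

A schedule only sees prefix sums of processing times, so we restate \LSS{} in these terms. Given an instance, put $s=2h$ and $E=2+2N\sum_iq_i$. For $i\in[h]$ let
\[
\varepsilon_{2i-1}=E+q_i,\qquad\varepsilon_{2i}=E,\qquad A_{2i-1}=(i-1)N+S_i,\qquad A_{2i}=\{iN\}.
\]
Let $R=N\sum_j\varepsilon_j$ and $y^*=hNE+Q\le R$. For $x\in[0..N]^s$ and $j\in[0..s]$ write
\[
z_j=\sum_{l\le j}x_l,\qquad y_j=\sum_{l\le j}\varepsilon_lx_l .
\]
Then $y_j\le R$, and $y_j$ determines $z_j$ because
\begin{equation}\label{eq:plateau}
z_jE\le y_j<z_jE+E/2 .
\end{equation}
Call $x$ \emph{admissible} if $z_j\in A_j$ for all $j\in[s]$. Equivalently, $x_{2i-1}\in S_i$ and $x_{2i}=N-x_{2i-1}$ for all $i\in[h]$. In that case $y_s-y^*=\sum_iq_ix_{2i-1}-Q$. Therefore
\begin{equation}\label{eq:goal}
\text{the instance has a solution}\iff\text{some admissible $x$ has $y_s=y^*$.}
\end{equation}

\subsection{Hardness of $1||\sum T_j$}

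The schedule will consist of $s$ \emph{stages} followed by a \emph{tail}. Stage $j$ begins with a slot which holds $N$ out of $2N$ long jobs of types $\alpha^0_j$ and $\alpha^1_j$, whose lengths differ by $\varepsilon_j$. The others wait until the tail. If $x_j$ jobs of type $\alpha^1_j$ are put into the slot, then the rest of stage $j$ is delayed by $y_j$, and short jobs convert this delay into a cost of our choice.

The construction depends on multisets $B_j^+,B_j^-$ of integers from $[0..R]$, for $j\in[s]$, which we choose at the end. We first build a \emph{coarse} instance $\bar I$, in which $\alpha^0_j$ and $\alpha^1_j$ are identical, and then perturb it.

\paragraph{The coarse instance.}
Let $L=s^2N+3$ and $L_j=L-j$, so that $L>L_1>\dots>L_s>2$. We lay out \emph{blocks} on the time axis, starting at $0$ and without gaps. Each block has an interval and a set of jobs. For $j=1,\dots,s$, stage $j$ consists of the following blocks in this order.
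\begin{enumerate}
\item A \emph{slot}: an interval of length $NL_j$, with $N$ jobs of type $\alpha^0_j$ and $N$ jobs of type $\alpha^1_j$. These \emph{$\alpha_j$-jobs} have length $L_j$ and are due at the end of the interval.
\item For each $b\in B_j^+$, a \emph{probe}: an interval of length $1$, with one job of length $1$ due at its end.
\item For each $b\in B_j^-$, a \emph{pair}: an interval of length $3$, with jobs of lengths $1$ and $2$, both due one unit before its end.
\item A \emph{wall} of $M$ \emph{blockers}. Each blocker is an interval of length $1$, with one job of length $1$ due at its end.
\end{enumerate}
Here $M=(sN+1)H+1$, where $H$ is the total length of all jobs other than blockers.

A schedule is \emph{perfect} if the interval of every block is filled by jobs of that block, and the remaining $sN$ jobs follow in order of nondecreasing length. These form the tail, which consists of $N$ of the $\alpha_s$-jobs, then $N$ of the $\alpha_{s-1}$-jobs, and so on. A pair has tardiness $1$ in either order, so all perfect schedules of $\bar I$ have the same total tardiness $\bar K$.

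\begin{lemma}\label{lem:coarse}
Every optimal schedule of $\bar I$ is perfect. Hence every schedule which is not perfect has total tardiness at least $\bar K+1$.
\end{lemma}
\begin{proof}
Fix an optimal schedule. For an integer $t\ge0$, let $O(t)$ be the set of jobs \emph{overdue} at $t$, that is, due by $t$ and completed after $t$. The total tardiness equals $\sum_t|O(t)|$. Let $W_j$ be the set of the $M$ due dates in wall $j$, and let $\Lambda_j=N(L_1+\dots+L_j)$.

\emph{Each wall contains a time with few overdue jobs.}
For $t\in W_j$, the jobs due by $t$ have total length $t+\Lambda_j$. Hence
\begin{equation}\label{eq:overdue}
\text{the jobs in $O(t)$ have total length at least $\Lambda_j$,}
\end{equation}
and in the case of equality the other jobs due by $t$ fill $[0,t]$ exactly. All jobs are shorter than $L$, and $\Lambda_j\ge jN(L-s)>(jN-1)L$. So $|O(t)|\ge jN$ for all $t\in W_j$.

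A perfect schedule has exactly $jN$ overdue jobs at each $t\in W_j$, and at most $sN+1$ at each of the $H$ other times before it ends. Thus $\bar K<M\sum_jjN+M$. It follows that each $W_j$ contains a time $t_j$ with $|O(t_j)|=jN$. Put $t_0=0$.

\emph{The overdue jobs are the intended ones.}
We show by induction that $O(t_j)$ consists of $N$ of the $\alpha_l$-jobs for each $l\le j$. A job in $O(t_j)$ either lies in $O(t_{j-1})$ or is due in $(t_{j-1},t_j]$, and in the latter case it is an $\alpha_j$-job or has length at most $2$. Any $jN$ of these candidates have total length at most $\Lambda_j$. Equality requires all of $O(t_{j-1})$ together with $N$ of the $\alpha_j$-jobs. By~\eqref{eq:overdue}, this is what $O(t_j)$ is, and equality holds there.

Consequently, $[t_{j-1},t_j]$ is filled by a set $J_j$ consisting of $N$ of the $\alpha_j$-jobs and all jobs of length at most $2$ which are due in $(t_{j-1},t_j]$.

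\emph{The order between $t_{j-1}$ and $t_j$.}
The order of $J_j$ is optimal for this set and this starting time. At the due date $t$ of a pair, the jobs of $J_j$ due by $t$ have total length $t-t_{j-1}+1$, so one of them is overdue in any order. When $J_j$ is processed block by block, exactly one of its jobs is overdue at these times and none at any other time. The same must therefore be true in our schedule. Now let $t\in(t_{j-1},t_j]$ be the end of a block. The jobs of $J_j$ due by $t$ are all completed by $t$, and their total length is $t-t_{j-1}$, so they fill $[t_{j-1},t]$. Thus each block is filled by its own jobs.

\emph{The order after $t_s$.}
What remains are the last blockers and $O(t_s)$. Their total tardiness is at least the sum of their completion times minus the sum of their due dates. This bound is minimized exactly by the orders of nondecreasing length. The perfect order is one of them and has no early job, so it attains the bound. Hence our schedule also uses nondecreasing lengths and has no early job after $t_s$. The blockers therefore come first, and since none is early, each ends at its due date. So the schedule is perfect.
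\end{proof}

\paragraph{The hard instance.}
We obtain $I$ from $\bar I$ by replacing each length $\bar p$ with $U\bar p+\pi$ and each due date $\bar d$ with $U\bar d+\delta$, where $\pi$ and $\delta$ are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
 & $\alpha^1_j$ & $\alpha^0_j$ & probe $b$ & pair $b$, short job & pair $b$, long job & blocker\\ \hline
$\pi$ & $\varepsilon_j$ & $0$ & $0$ & $0$ & $0$ & $0$\\
$\delta$ & $R$ & $R+c_j$ & $b$ & $b$ & $0$ & $R$
\end{tabular}
\end{center}
With $n$ the number of jobs, we set
\[
c_j=\varepsilon_j\Bigl(N(s-j)+2\sum_{l\ge j}|B_l^-|\Bigr),\qquad\Theta=R+\max_jc_j,\qquad U=2n\Theta+1 .
\]
The only processing times are $U$, $2U$, $UL_j$ and $UL_j+\varepsilon_j$, so $k\le2s+2$. An order of the jobs is called perfect if it is perfect in $\bar I$. Finally, define
\[
g_j(y)=\sum_{b\in B_j^+}(y-b)^+-\sum_{b\in B_j^-}(y-b)^+ .
\]

\begin{lemma}\label{lem:fine}
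There is an integer $K$, computable in polynomial time, such that the minimum total tardiness of $I$ is
\[
K+\min_{x\in[0..N]^s}\ \sum_{j=1}^s\left(\varepsilon_j\binom{x_j}{2}+g_j(y_j)\right).
\]
\end{lemma}
\begin{proof}
The values $\pi$ of all jobs add up to $R$. So in any order, a job with completion time $\bar C$ in $\bar I$ has completion time $U\bar C+\eta$ in $I$, for some \emph{offset} $\eta\in[0..R]$. Its tardiness in $I$ thus differs by at most $\Theta$ from $U$ times its tardiness in $\bar I$. By Lemma~\ref{lem:coarse}, a perfect order costs at most $U\bar K+n\Theta$, and any other order costs at least $U(\bar K+1)-n\Theta$, which is more.

It remains to find the best perfect order with $x_j$ jobs of type $\alpha^1_j$ in slot $j$, for each $j$. The order inside a block or inside one group of the tail affects no other job. Below, ``const'' denotes terms independent of $x$.

Blockers and jobs in slots are on time, since they have $\delta\ge R$. The probes and pairs of stage $j$ have offset $y_j$, so probe $b$ costs $(y_j-b)^+$. If the short job of pair $b$ goes first, it is on time, and the long job costs $U+y_j$. If the long job goes first, it costs $y_j$, and the short job costs $U+y_j-b$. The better order costs
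\[
U+y_j+\min\{0,y_j-b\}=\text{const}+2y_j-(y_j-b)^+ .
\]
Altogether, stage $j$ costs $\text{const}+2|B_j^-|y_j+g_j(y_j)$.

The group of $\alpha_j$-jobs in the tail has $x_j$ jobs of type $\alpha^0_j$ and $N-x_j$ jobs of type $\alpha^1_j$. All are tardy, so it is best to put the shorter type $\alpha^0_j$ first. Only the groups of stages $l<j$ come later, so the last job of the group has offset $R-\sum_{l<j}\varepsilon_l(N-x_l)=\text{const}+y_{j-1}$. The offsets in the group therefore add up to
\[
N(\text{const}+y_{j-1})-\varepsilon_j\sum_{r=x_j}^{N-1}r=\text{const}+Ny_{j-1}+\varepsilon_j\binom{x_j}{2}.
\]
The due dates in the group add up to $\text{const}+c_jx_j$.

Summing over $j$, we get the claimed expression plus
\[
\sum_j\bigl(2|B_j^-|y_j+Ny_{j-1}-c_jx_j\bigr),
\]
which vanishes by the definition of $c_j$. The constant $K$ is the cost of the best perfect order with $x=0$.
\end{proof}

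We now choose the multisets so that the quadratic terms cancel and the lists are enforced.

\begin{lemma}\label{lem:reduction}
\LSS{} reduces in polynomial time to $1||\sum T_j$ with at most $4h+2$ distinct processing times.
\end{lemma}
\begin{proof}
Define $f_j\colon[0..sN]\to\Z$ by $f_j(z)=3hEN^2$ for $z\notin A_j$, by $f_{2i}(iN)=0$, and by
\[
f_{2i-1}\bigl((i-1)N+a\bigr)=-\varepsilon_{2i-1}\binom a2-E\binom{N-a}{2}\qquad\text{for }a\in S_i .
\]
Since $\varepsilon_j\le2E$, all values are at least $-2EN^2$.

Let $z\in[sN]$ and $\theta\in[E/2]$. Adding $zE-\theta$ to $B_j^+$ and $zE$ to $B_j^-$ adds $(y-zE+\theta)^+-(y-zE)^+$ to $g_j(y)$. By~\eqref{eq:plateau}, at $y=y_j$ this equals $\theta\cdot\ind{z_j\ge z}$. Exchanging $B_j^+$ and $B_j^-$ changes the sign. As $|f_j(z)-f_j(z-1)|\le5hEN^2$, we can write this difference as a sum of at most $10hN^2$ such steps. Doing so for all $j$ and $z$ gives $g_j(y_j)=f_j(z_j)-f_j(0)$ for every $x$. Finally, add two copies of $y^*$ to $B_s^+$ and one copy of $0$ to $B_s^-$. This adds $|y_s-y^*|-y^*$ to $g_s(y_s)$.

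The multisets have $\Oh(h^3N^3)$ elements in total, so $I$ can be built in polynomial time. By Lemma~\ref{lem:fine}, its optimum is $K-y^*-\sum_jf_j(0)+\min_x\Psi(x)$, where
\[
\Psi(x)=\sum_j\varepsilon_j\binom{x_j}{2}+\sum_jf_j(z_j)+|y_s-y^*| .
\]
If $x$ is admissible, the first two sums cancel and $\Psi(x)=|y_s-y^*|$. Otherwise $\Psi(x)\ge3hEN^2-2hEN^2>0$, because only the $h$ functions $f_{2i-1}$ take negative values. By~\eqref{eq:goal}, we have $\min_x\Psi(x)\le0$ if and only if the given instance has a solution.
\end{proof}

On one machine without release dates, preemption does not help: processing the jobs in the order of their completion times delays none of them. Hence $1||\sum T_j$ is a special case of $P|\pmtn|\sum T_j$, and Lemma~\ref{lem:reduction} with Corollary~\ref{cor:source} gives our main result.

\begin{restated}{thm:tardiness}
$1||\sum T_j$ and $P|\pmtn|\sum T_j$ are \Wone-hard parameterized by $k$ and, under the ETH, cannot be solved in time $f(k)|I|^{o(k)}$.
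\end{restated}

The hard instances contain large numbers. This is unavoidable in view of Lawler's pseudopolynomial algorithm.

\subsection{\NP-hardness of $P2|r_j,\pmtn|\sum C_j$}

We reduce from \textsc{Subset Sum}~\cite{Karp}: given positive integers $a_1,\dots,a_h$ with sum $A$ and a target $Q\in[0..A]$, does some subset sum to $Q$? Each $a_i$ is stored in the release dates of three jobs. These can be scheduled in two good ways, which occupy both machines for different amounts of time. One very long job runs in the background and adds up those amounts. The notation of this subsection is independent of the previous ones.

Let $c=2A+1$ and $\tau_i=5ci$. For $i\in[h]$, \emph{gadget $i$} consists of
\begin{itemize}
\item a job $\beta_i$ of length $2c$, released at $\tau_i-c+a_i$,
\item a job $\alpha_i$ of length $c$, released at $\tau_i$, and
\item a job $\alpha'_i$ of length $c$, released at $\tau_i+2a_i$.
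\end{itemize}
Let $P=12hc$, $u^*=hc-2Q$ and $D=P+u^*$. We add three jobs of length $P$, namely $\gamma$ released at $0$, and $\gamma',\gamma''$ released at $D$. Minimizing $\sum C_j$ is the same as minimizing total flow time, and our target for the latter is $3P+K$ with $K=6hc-A+Q$.

In a given schedule, let $F_i$ be the total flow time of gadget $i$, and let $u_i$ be the total time during which both machines process jobs of gadget $i$. The two intended schedules are as follows. In both, $\alpha_i$ runs in $[\tau_i,\tau_i+c]$.
\begin{itemize}
\item \emph{Skip $i$.} Run $\beta_i$ from its release to completion, and then run $\alpha'_i$. This gives $F_i=5c-a_i$ and $u_i=c$.
\item \emph{Take $i$.} Run $\beta_i$ from its release until $\tau_i$. Run $\alpha'_i$ from its release to completion, and then finish $\beta_i$. This gives $F_i=5c+2a_i$ and $u_i=c-2a_i$.
\end{itemize}
Both end before $\tau_i+4c$, and hence before the next gadget is released.

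\begin{lemma}\label{lem:gadget}
Every schedule satisfies $F_i+\frac32u_i\ge\frac{13}2c-a_i$. If equality holds, then $u_i\in\{c,c-2a_i\}$.
\end{lemma}
\begin{proof}
Put $r=2a_i<c$, and write $u_i=u'+u''$ for the parts before and after the time $\tau_i+r$. At this time the remaining lengths of $\alpha_i$, $\beta_i$ and $\alpha'_i$ are
\[
c-r+\xi,\qquad c-r/2+\eta,\qquad c
\]
for some $\xi,\eta\ge0$. The work done so far on the gadget is $c+3r/2-\xi-\eta$. It is at most the time $c+r/2$ since the release of $\beta_i$, plus $u'$. Hence
\begin{equation}\label{eq:before}
\xi+\eta+u'\ge r .
\end{equation}
Let the three jobs complete $t_1\le t_2\le t_3$ time units after $\tau_i+r$, and let $\ell_1,\ell_2,\ell_3$ be their remaining lengths in this order. Then $F_i=c+3r/2+t_1+t_2+t_3$, and
\[
t_1\ge\ell_1,\qquad t_2\ge\ell_2,\qquad t_2+u''\ge\ell_1+\ell_2,\qquad t_3+u''\ge\ell_1+\ell_2+\ell_3 .
\]
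Adding these with multipliers $1,\frac12,\frac12,1$ gives
\[
t_1+t_2+t_3+\tfrac32u''\ge\tfrac52\ell_1+2\ell_2+\ell_3 ,
\]
and equality implies $u''=\ell_1$. Let $\mu$ and $\mu'$ be the coefficients of the remaining lengths of $\alpha_i$ and $\beta_i$ on the right-hand side. Using~\eqref{eq:before},
\begin{align*}
F_i+\tfrac32u_i&\ge\tfrac{13}2c+\tfrac32r+\mu(\xi-r)+\mu'(\eta-\tfrac r2)+\tfrac32u'\\
&\ge\tfrac{13}2c+\tfrac32r+r\cdot\varphi,\qquad\text{where }\varphi=\min\{\mu,\mu',\tfrac32\}-\mu-\tfrac{\mu'}2 .
\end{align*}
The six completion orders give the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(\mu,\mu')&(\frac52,2)&(\frac52,1)&(2,\frac52)&(2,1)&(1,\frac52)&(1,2)\\ \hline
\varphi&-2&-2&-\frac74&-\frac32&-\frac54&-1
\end{array}
\]
This proves the inequality. Equality is possible only for the first two orders. For $(\frac52,2)$ it forces $\xi=\eta=0$ and $u'=r$, and for $(\frac52,1)$ it forces $\xi=u'=0$. In both cases $u''=\ell_1=c-r$, so $u_i$ is $c$ or $c-r$.
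\end{proof}

\begin{restated}{thm:flow}
$P2|r_j,\pmtn|\sum C_j$ is \NP-hard already with three distinct processing times.
\end{restated}
\begin{proof}
The processing times are $c$, $2c$ and $P$. Suppose some subset sums to $Q$. Take its elements and skip the others, so that $\sum_iF_i=5hc-A+3Q$ and $\sum_iu_i=u^*$. Run $\gamma$ whenever a machine is free. It completes at $D$, and then $\gamma'$ and $\gamma''$ run in parallel. The total flow time is $5hc-A+3Q+3P+u^*=3P+K$.

Conversely, consider a schedule of total flow time at most $3P+K$. The three longest jobs contribute at least $3P$. So every gadget job has flow time at most $K\le6hc$ and, being released before $6hc$, completes by time $P$. Hence $\gamma$ cannot run for a total time of $\sum_iu_i$ within $[0,P]$. Put $\Delta=\sum_iu_i-u^*$. We claim that $\gamma,\gamma',\gamma''$ have total flow time at least $3P+u^*+\Delta+\Delta^+$.

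If $\Delta\le0$, this holds because $\gamma$ completes no earlier than $P+u^*+\Delta$. If $\Delta>0$, then $\gamma$ has remaining length $\rho\in[\Delta,P]$ at time $D$. Let the three jobs complete $t_1\le t_2\le t_3$ time units after $D$. Then $t_1\ge\rho$. Moreover $t_2+t_3\ge\rho+2P$, because only one of the jobs is left after $D+t_2$. Their flow time is thus $D+t_1+t_2+t_3\ge3P+u^*+2\Delta$, as claimed.

By Lemma~\ref{lem:gadget}, the total flow time is at least
\[
\tfrac{13}2hc-A-\tfrac32(u^*+\Delta)+3P+u^*+\Delta+\Delta^+=3P+K+\tfrac12|\Delta| .
\]
So $\Delta=0$, and equality holds in Lemma~\ref{lem:gadget} for every $i$. The numbers $a_i$ with $u_i=c-2a_i$ then sum to $Q$.
\end{proof}

\subsection{Hardness of $1||\sum w_jU_j$}

We return to the notation from the end of Section~\ref{sec:lss}. Call a set of jobs \emph{feasible} if all its jobs can be on time, which is the case if and only if they are on time when processed in order of due dates. The task is to find a feasible set of maximum weight. Tardy jobs are now simply discarded, so we need neither walls nor a tail. To test a delay, we use two equally long jobs of which the heavier has the earlier due date, as do Heeger and Hermelin~\cite{HH}.

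Stage $j\in[s]$ consists of a \emph{slot} followed by \emph{tests}. The slot is a block of \emph{quota} $N$ with $N$ jobs of each of the types $\alpha^0_j$ and $\alpha^1_j$. A test with threshold $b$ is a block of quota $1$ with a \emph{strict} and a \emph{lax} job. For each $z\in[sN]$, stage $j$ has
\[
1+\ind{z-1\in A_j}-\ind{z\in A_j}
\]
tests with threshold $zE-1$. Stage $s$ has one further test with threshold $y^*$. Put $V=R+1$, and give the jobs the following perturbations.
\begin{center}
\begin{tabular}{c|cccc}
 & $\alpha^1_j$ & $\alpha^0_j$ & strict, threshold $b$ & lax\\ \hline
$\pi$ & $\varepsilon_j$ & $0$ & $0$ & $0$\\
$\delta$ & $R$ & $R$ & $b$ & $R$\\
$\omega$ & $V(s-j+1)+\varepsilon_j$ & $0$ & $V$ & $0$
\end{tabular}
\end{center}
Number all blocks $1,\dots,G$ in order, let $n_\ell$ be the quota of block $\ell$, and let $\bar n_\ell=n_1+\dots+n_\ell$. Let $U=V(G\bar n_G+1)$, and let $W$ exceed the sum of $\omega$ over all jobs. We define two instances, in which a job of block $\ell$ has the following data.
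\begin{align*}
I_p:&\quad p=U+\pi, & d&=U\bar n_\ell+\delta, & w&=W(G-\ell+1)+\omega,\\
I_w:&\quad p=U+V\ell+\pi, & d&=U\bar n_\ell+V\textstyle\sum_{l\le\ell}l\,n_l+\delta, & w&=W+\omega .
\end{align*}
Both have polynomial size. The instance $I_p$ has at most $s+1$ processing times, and $I_w$ has at most $s+2$ weights. A set of jobs is \emph{perfect} if it contains exactly $n_\ell$ jobs of each block $\ell$. For such a set, $x_j$ denotes its number of jobs of type $\alpha^1_j$.

\begin{lemma}\label{lem:quota}
In both $I_p$ and $I_w$, (a) a perfect set is feasible if and only if each of its strict jobs, say in stage $j$ with threshold $b$, satisfies $y_j\le b$, and (b) every feasible set of maximum weight is perfect.
\end{lemma}
\begin{proof}
Due dates increase from block to block. When a perfect set is processed in this order, its last job from a block of stage $j$ completes at time $d-\delta+y_j$. As $y_j\le R$, this gives~(a). In particular, feasible perfect sets exist.

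Let a feasible set of maximum weight contain $m_\ell$ jobs from the first $\ell$ blocks. Each job has length at least $U$, and these jobs are due before $U(\bar n_\ell+1)$. So $m_\ell\le\bar n_\ell$ for all $\ell$.

In $I_p$, the weight of the set is $W\sum_\ell m_\ell$ plus less than $W$. Comparing with a feasible perfect set gives $m_\ell=\bar n_\ell$ for all $\ell$.

In $I_w$, the same comparison gives $m_G=\bar n_G$. The set then has total length at least $U\bar n_G+V(G\bar n_G-\sum_{\ell<G}m_\ell)$, while the latest due date is $U\bar n_G+V(G\bar n_G-\sum_{\ell<G}\bar n_\ell)+R$. Since $V>R$, we again get $m_\ell=\bar n_\ell$ for all $\ell$.
\end{proof}

\begin{restated}{thm:weighted}
Under the ETH, $1||\sum w_jU_j$ cannot be solved in time $f(k)|I|^{o(k)}$, where $k$ is (a) the number of distinct processing times, or (b) the number of distinct weights.
\end{restated}
\begin{proof}
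By Lemma~\ref{lem:quota}, an optimal set is obtained by choosing $x\in[0..N]^s$ and taking the strict job of every test which is \emph{passed}, that is, which has $y_j\le b$. By~\eqref{eq:plateau}, a test of stage $j$ with threshold $zE-1$ is passed if and only if $z>z_j$. The number of such passed tests telescopes to
\[
sN-z_j+\ind{z_j\in A_j}-\ind{sN\in A_j}.
\]
The values $\omega$ of the chosen $\alpha$-jobs add up to $V\sum_jz_j+y_s$. Up to a known constant, the weight of the set is therefore
\[
V\Bigl(\sum_{j=1}^s\ind{z_j\in A_j}+\ind{y_s\le y^*}\Bigr)+y_s .
\]
Since $y_s<V$, this is at least $V(s+1)+y^*$ if and only if $x$ is admissible and $y_s=y^*$. The theorem follows from~\eqref{eq:goal} and Corollary~\ref{cor:source}.
\end{proof}

\section{Open Problems}

Several questions remain.
\begin{itemize}
\item Our instances of $1||\sum T_j$ have many due dates. The problem is polynomial for a constant number of distinct due dates~\cite{ACS}. Is it \FPT{} for this parameter?
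\item Theorem~\ref{thm:tardiness} rules out an \FPT{} algorithm for $P|\pmtn|\sum T_j$ using a single machine. Is the problem in \XP{} when there are several?
\item $P|r_j,\pmtn|\sum C_j$ is polynomial with one processing time~\cite{Baptiste} and \NP-hard with three. What happens with two? Theorem~\ref{thm:flow} shows only weak \NP-hardness; is the problem strongly \NP-hard for some constant $k$?
\item Our lower bounds determine the exponent up to a constant factor. Can $1||\sum T_j$ be solved in time $n^{(1-\epsilon)k}|I|^{\Oh(1)}$ for some $\epsilon>0$?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{ACS} R.~Arancibia-Castillo and J.~A. Soto. The $k$-sum lateness problem on a single machine. arXiv:2607.15462, 2026.
\bibitem{Baptiste} P.~Baptiste, P.~Brucker, M.~Chrobak, C.~D\"urr, S.~A. Kravchenko, and F.~Sourd. The complexity of mean flow time scheduling problems with release times. \emph{J. Sched.} 10, 2007.
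\bibitem{BFNST} R.~Bredereck, P.~Faliszewski, R.~Niedermeier, P.~Skowron, and N.~Talmon. Mixed integer programming with convex/concave constraints: fixed-parameter tractability and applications to multicovering and voting. \emph{Theoret. Comput. Sci.} 814, 2020.
\bibitem{BDW} K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.
\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DuLeung} J.~Du and J.~Y.-T. Leung. Minimizing total tardiness on one machine is NP-hard. \emph{Math. Oper. Res.} 15, 1990.
\bibitem{DLY} J.~Du, J.~Y.-T. Leung, and G.~H. Young. Minimizing mean flow time with release time constraint. \emph{Theoret. Comput. Sci.} 75, 1990.
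\bibitem{GR} M.~X. Goemans and T.~Rothvoss. Polynomiality for bin packing with a constant number of item types. \emph{J. ACM} 67, 2020.
\bibitem{HvdH} D.~Harvey and J.~van der Hoeven. Integer multiplication is at least as hard as matrix transposition. Preprint, 2025.
\bibitem{HH} K.~Heeger and D.~Hermelin. Minimizing the weighted number of tardy jobs is W[1]-hard. In \emph{ESA}, 2024. arXiv:2401.01740.
\bibitem{HKPS} D.~Hermelin, S.~Karhi, M.~Pinedo, and D.~Shabtay. New algorithms for minimizing the weighted number of tardy jobs on a single machine. \emph{Ann. Oper. Res.} 298, 2021. arXiv:1709.05751.
\bibitem{Horn} W.~A. Horn. Some simple scheduling algorithms. \emph{Naval Res. Logist. Quart.} 21, 1974.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
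\bibitem{KK} T.~Koana and S.~Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.
\bibitem{KZ} M.~Kouteck\'y and J.~Zink. Complexity of scheduling few types of jobs on related and unrelated machines. In \emph{ISAAC}, 2020.
\bibitem{Lawler77} E.~L. Lawler. A ``pseudopolynomial'' algorithm for sequencing jobs to minimize total tardiness. \emph{Ann. Discrete Math.} 1, 1977.
\bibitem{Lawler83} E.~L. Lawler. Recent results in the theory of machine scheduling. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.
\bibitem{Lenstra} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory Comput.} 6, 2010.
\bibitem{MvB} M.~Mnich and R.~van Bevern. Parameterized complexity of machine scheduling: 15 open problems. \emph{Comput. Oper. Res.} 100, 2018. arXiv:1709.01670.
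\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.} 8, 1984.
\end{thebibliography}

\end{document}
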